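\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HB}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mf}{\langle f\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The exact range and rate of equidistribution of horospheres]{On the exact range and rate of equidistribution of pieces of horospheres in hyperbolic manifolds}
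\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which convex pieces of large closed horospheres in a cofinite hyperbolic manifold become uniformly equidistributed. We also prove an asymptotic formula for the average of a test function over a convex piece of any shape. It gives, in every dimension and in a stronger form, the rate of equidistribution proposed by S\"odergren \cite{sod}. The exponent in the error term is best possible for all arithmetic manifolds of dimension at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M=\Gamma\backslash\HH$ be a hyperbolic manifold (or orbifold) of finite volume with a cusp at infinity. Here $\HH=\{(x,y)\mid x\in\R^n,\ y>0\}$, and $\Gamma$ is a lattice in the group $G$ of orientation preserving isometries. The translations in $\Gamma$ form a lattice $\Lambda\subset\R^n$, of which we fix a basis $\Omega=\{\omega_1,\ldots,\omega_n\}$. For a compact convex set $B\subset\R^n$, equipped with the Lebesgue measure of its affine hull, we study the horosphere integral
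\[
I(f;B,y)=\frac1{|B|}\int_Bf(x,y)\,dx .
\]
The problem is to compare it, as $y\to0$, with the mean value $\mf$ of $f$ over $M$. The basic example is a \emph{box with sides} $\delta_1,\ldots,\delta_n$, that is, a translate of $\{\sum u_i\omega_i\mid0\le u_i\le\delta_i\}$.

For $n=1$, Hejhal \cite{hej} asked how fast $B$ may shrink with $y$, and Str\"ombergsson \cite{str1} showed that the critical length is $\sqrt y$. S\"odergren \cite[Thm.\ 1.1]{sod} proved for all $n$ that boxes with $\delta_{\min}\ge y^{1/2-\ve}$ become equidistributed, and noted that the exponent is optimal for boxes with comparable sides. For $\sqrt y\le\delta_i\le1$ he obtained the rate $O\big(y^{-\ve}(y/\delta_{\min}^2)^{1-\sigma_1/n}\big)$. Here $\sigma_1\in(\frac n2,n)$ is such that $\sigma_1(n-\sigma_1)$ is the least eigenvalue of $-\Delta$ in $(0,n^2/4)$, and $\sigma_1=\frac n2$ if there is none. He suggested that the bound
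\begin{equation}\label{hope}
O\Big(y^{-\ve}\big(y/\delta_{\min}^2\big)^{\min(1,n-\sigma_1)}\Big)
\end{equation}
might hold, and announced a proof for $n=2$. Edwards \cite{edw1} treated the case $n=2$, even on the frame bundle $\Gamma\backslash G$. He later reached the rate of mixing for smooth cutoffs on general semisimple groups, and raised the problem of doing so for sharp cutoffs \cite[\S1.2]{edw2}. To our knowledge \eqref{hope} has remained open for $n\ge3$.

\vspace{5pt}

Our first theorem gives the whole range of equidistribution. By a \emph{plane} we mean a totally geodesic subspace $\Sigma\subset\HH$ with $2\le\dim\Sigma\le n$. It is \emph{cofinite} if its stabilizer $\Gamma_\Sigma$ acts on it with finite covolume. We call a linear subspace $V\subset\R^n$ \emph{exceptional} if $(x_0+V)\times\R_{>0}$ is a cofinite plane for some $x_0$. We write $B/V$ for the orthogonal projection of $B$ to $V^\perp$.

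\begin{thm}\label{thmA}
Let $B_j\subset\R^n$ be compact convex sets and let $y_j\to0$. Then
\begin{equation}\label{unif}
\sup_{x_0\in\R^n}\big|I(f;x_0+B_j,y_j)-\mf\big|\to0\qquad\text{for all }f\in C_c(M)
\end{equation}
if and only if
\begin{enumerate}
\item[(a)] $\diam(B_j)/\sqrt{y_j}\to\infty$, and
\item[(b)] $\diam(B_j/V)/y_j\to\infty$ for each exceptional subspace $V$.
\end{enumerate}
Under these conditions equidistribution holds also in $\Gamma\backslash G$.
\end{thm}

\begin{cor}\label{corA}
Boxes satisfy \eqref{unif} as soon as
\[
\delta_{\max}/\sqrt y\to\infty\qquad\text{and}\qquad\delta_{\min}/y\to\infty .
\]
If $\Gamma$ is arithmetic, both conditions are necessary. If $\Gamma$ is not arithmetic, there is a basis $\Omega$ for which the first condition alone is necessary and sufficient.
\end{cor}

We turn to rates. Fix a compact set $\KK\subset M$ with non-empty interior. Let $\FF$ be the set of smooth real functions supported in $\KK$ with $\sum_{j=0}^{n+1}\|\Delta^jf\|_{L^2}\le1$. Implied constants may depend on $\Gamma$ and $\KK$, and on $\Omega$ when boxes are involved. Define $\hat\sigma_1$ like $\sigma_1$, but using only non-cuspidal eigenfunctions, and put
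\[
\alpha=n-\sigma_1,\qquad\beta=n-\hat\sigma_1,\qquad\text{so that }0<\alpha\le\beta\le\tfrac n2 .
\]
Let $\theta=1$ if the least non-zero eigenvalue equals $n^2/4$, and $\theta=0$ otherwise. For $0<t\le1$ set
\[
\E(t)=\begin{cases}t&\text{if }\alpha>1,\\ t\log^{1+\theta}(e/t)&\text{if }\alpha=1,\\ t^\alpha\log^\theta(e/t)&\text{if }\alpha<1.\end{cases}
\]

The \emph{axes} $\delta_1\ge\ldots\ge\delta_n>0$ of a convex body $B\subset\R^n$ are the lengths of the axes of the ellipsoid of least volume containing $B$. For a box they are comparable to the sides, taken in decreasing order, and either may be used in the bounds below. For a cusp $\eta\in\R^n\cup\{\infty\}$, let $f_\eta$ be the constant term of $f$ at $\eta$. Thus $f_\eta(P)$ is the mean of $f$ over the horosphere through $P$ based at $\eta$. We call a cusp \emph{dominant} for $B$ if, for some $x_0\in B$, it realizes the invariant height of the point $(x_0,2\delta_1)$ (see Section \ref{heights}).

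\begin{thm}\label{thmB}
Let $B$ be a convex body with dominant cusp $\xi$. For all $f\in\FF$ and $0<y\le\delta_n$,
\begin{equation}\label{asymp}
I(f;B,y)=I(f_\xi;B,y)+O\big(\E(y/\delta_n)\big).
\end{equation}
If moreover $\delta_n\ll1$, then
\begin{equation}\label{rate}
I(f;B,y)=\mf+O\big(\E(y/\delta_n)+\CC\big).
\end{equation}
Here, with $q_i=\min(1,\sqrt y/\delta_i)$ and $k=\lfloor2\beta\rfloor$,
\[
\CC=\begin{cases}q_1\cdots q_n&\text{if }2\beta=n,\\ q_1\cdots q_k\,q_{k+1}^{2\beta-k}&\text{if }2\beta\notin\Z,\\ q_1\cdots q_k\log(eq_{k+1}/q_k)&\text{if }2\beta=k<n.\end{cases}
\]
\end{thm}

Since $\CC\ll(y/\delta_n^2)^\beta$, the bound \eqref{rate} implies \eqref{hope}. It tends to zero whenever the two conditions of Corollary \ref{corA} hold. Formula \eqref{asymp} also describes bodies which do not become equidistributed, and it is valid on non-closed horospheres as well (Remark \ref{nonclosed}).

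The same method sharpens the smooth version \cite[Thm.\ 1.2]{sod}. For equal $\delta_i$ the next result is \cite[Thm.\ 7.1]{sod} with a logarithm in place of $y^{-\ve}$. In general it also replaces the term $(y/\delta_{\min}^2)^\beta$ there by $\CC$.

\begin{thm}\label{thmC}
Let $\chi\in C_c^\infty(\R^n)$. For all $f\in\FF$, $x_0\in\R^n$ and $\sqrt y\le\delta_1,\ldots,\delta_n\le1$,
\[
\int_{\R^n}\chi(u)\Big(f\big(x_0+\textstyle\sum\delta_iu_i\omega_i,y\big)-\mf\Big)\,du\ll_\chi\Big((y/\delta_{\min})^{\alpha}+\CC\Big)\log(e/y).
\]
\end{thm}

Finally we show that the terms in \eqref{rate} are needed. Let $\DD_f$ be the supremum of $|I(f;B,y)-\mf|$ over all boxes whose $i$th side lies in $[\delta_i,2\delta_i]$ for each $i$, and let $\DD=\sup_{f\in\FF}\DD_f$. Let $V_i$ be the span of $\Omega\setminus\{\omega_i\}$.

\begin{thm}\label{thmD}
Let $y$ be sufficiently small and $y\le\delta_1,\ldots,\delta_n\le1$.
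\begin{enumerate}
\item[(i)] If $V_i$ is exceptional, then $\DD\gg y/\delta_i$.
\item[(ii)] We always have $\CC\ll\DD+\E(y/\delta_{\min})$.
\item[(iii)] If $\sigma_1>\frac n2$ and the $\delta_i$ are fixed, then $\DD\gg y^{n-\sigma_1}$.
\item[(iv)] If $n\ge3$, the $\delta_i$ are fixed and no $V_i$ is exceptional, then $\DD_f=o(y)$ for each $f\in\FF$ orthogonal to all eigenfunctions with eigenvalue in $(0,n-1]$.
\end{enumerate}
\end{thm}

If $\Gamma$ is arithmetic and $n\ge2$, every $V_i$ is exceptional. Hence the exponent $\min(1,n-\sigma_1)$ is best possible for every such $\Gamma$. If in addition $\sigma_1<n-1$, then sharp cutoffs do not reach the rate of mixing, and
\[
\DD\asymp y/\delta_{\min}+\CC
\]
for boxes of all shapes. If $\sigma_1=n-1$ and $n\ge3$, then \eqref{rate} is sharp for all shapes up to a factor $\log(e\delta_{\min}/y)$. By Bergeron and Clozel \cite{bc}, one of these two cases occurs for every congruence group with $n\ge3$.

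\vspace{5pt}

The proof of Theorem \ref{thmB} starts from an identity of the kind introduced by Burger \cite{bur} and developed in \cite{str2,edw1,edw2}. We express it through the automorphic wave equation of Lax and Phillips \cite{lp}. In a cusp the wave is essentially given by d'Alembert's formula. The contribution of each horoball to the boundary term is then controlled by a solid angle, and these contributions can be summed without loss. For $n=1$, the description of long pieces of horocycles by closed ones is due to Str\"ombergsson \cite{str2} and Sarnak and Ubis \cite{su}. Theorem \ref{thmA} rests on Ratner's theorem \cite{rat}, an approach used in \cite{str1} and mentioned in \cite{sod}, and on the linearization method of Dani and Margulis \cite{dm} in the form given by Shah \cite{shah}.

Several questions remain. Our rates concern compactly supported functions on $M$, whereas \cite{sod,edw1} allow Sobolev classes and \cite{edw1} allows the frame bundle. We have no rate in Theorem \ref{thmA} for sets thinner than $y$, or in Theorem \ref{thmD}(iv). We also do not know whether the logarithm at $\sigma_1=n-1$ is necessary.

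\section{Preliminaries}

\subsection{Heights and horoballs}\label{heights}

Let $N_x\in G$ be the translation by $x$ and $A_y\in G$ the dilation by $y$. With $o=(0,1)$ we have $N_xA_yo=(x,y)$.

For each cusp $\eta$, let $h_\eta(P)$ be the $y$-coordinate of $gP$, where $g\in G$ sends $\eta$ to $\infty$ and $g\Gamma_\eta g^{-1}$ has covolume one on $\R^n$. We multiply all $h_\eta$ by one constant, so small that the horoballs $\HB_\eta=\{h_\eta\ge1\}$ are pairwise disjoint and their images in $M$ miss $\KK$ (cf.\ \cite[\S2]{sod}). The \emph{invariant height} is $\Y=\max_\eta h_\eta$. It is a proper function on $M$ with $\Y\gg1$, and $\log\Y$ is $1$-Lipschitz. The set $\{\Y\ge H\}\subset M$ has volume $O(H^{-n})$.

For $\eta\ne\infty$, the horoball $\HB_\eta$ is a Euclidean ball. If $d_\eta$ is its diameter, then
\begin{equation}\label{height}
h_\eta(x,y)=\frac{d_\eta y}{|x-\eta|^2+y^2},\qquad\text{and}\qquad|\eta-\eta'|^2\ge d_\eta d_{\eta'}\quad(\eta\ne\eta').
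\end{equation}
As $\infty$ is a cusp, $h_\infty=y/y_0$ for a constant $y_0$, and $d_\eta\le y_0$ for all $\eta\neq\infty$.

\subsection{Cofinite planes}

A plane is either a Euclidean hemisphere or \emph{vertical}, of the form $(x_0+V)\times\R_{>0}$. In the second case we call $V$ its direction.

\begin{lem}\label{planes}
Let $\Sigma$ be a cofinite plane.
\begin{enumerate}
\item[(i)] Its image in $M$ is closed. Among its $\Gamma$-translates, the vertical ones have finitely many directions and the others have bounded radii.
\item[(ii)] If $\Sigma$ is vertical with direction $V$, then $\Lambda\cap V$ is a lattice in $V$. For $H\ge1$, the subset $\{\Y>H\}$ of $\Gamma_\Sigma\backslash\Sigma$ has volume $\gg_\Sigma H^{-\dim V}$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Gamma_\Sigma\backslash\Sigma\to M$ is proper \cite[Thm.\ 1.13]{rag}, so the translates of $\Sigma$ form a locally finite family. Modulo $\Lambda$, only finitely many of them meet $\{y=1\}$. This gives (i).

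In (ii), disjointness of the horoballs shows that $(\Gamma_\Sigma\cap\Gamma_\infty)\backslash(\Sigma\cap\HB_\infty)$ embeds in $\Gamma_\Sigma\backslash\Sigma$, and so has finite volume. Since $\Lambda\cap V$ has finite index in $\Gamma_\Sigma\cap\Gamma_\infty$, it is a lattice in $V$. The part of this cusp where $h_\infty>H$ has volume proportional to $H^{-\dim V}$.
\end{proof}

\begin{lem}\label{arith}
Let $n\ge2$. If $\Gamma$ is arithmetic, every proper non-zero subspace spanned by vectors of $\Lambda$ is exceptional. Otherwise $\Lambda$ has a basis none of whose vectors lies in an exceptional subspace.
\end{lem}

\begin{proof}
A non-cocompact arithmetic lattice is, up to conjugacy, commensurable with $\SO(Q,\Z)$ for a rational quadratic form $Q$ of signature $(n+1,1)$; see \cite{lm}. Its cusps are the rational isotropic lines. Let $v_1,\ldots,v_k\in\Lambda$ span $V$, and let $\eta\neq\infty$ be a cusp. The plane $(\eta+V)\times\R_{>0}$ is spanned by the cusps $\infty$, $\eta$ and $\eta+v_i$. It therefore comes from a rational subspace, and is cofinite by the theorem of Borel and Harish-Chandra.

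If $\Gamma$ is not arithmetic, there are only finitely many $\Gamma$-orbits of maximal cofinite planes, by Bader, Fisher, Miller and Stover \cite[Thm.\ 1.1]{bfms}. A plane containing a vertical plane is vertical. So by Lemma \ref{planes}(i), all exceptional subspaces lie in a finite union of proper subspaces. Some basis of $\Lambda$ avoids this union, because $\mathrm{SL}(n,\Z)$ is Zariski dense in $\mathrm{SL}(n,\R)$.
\end{proof}

\section{Basic counting bounds for convex bodies}

Let $B$ be a convex body with axes $\delta_1\ge\ldots\ge\delta_n$. We write
\[
\delta=\delta_n,\qquad\Pi(\rho)=\prod_{i=1}^n\min(\rho,\delta_i),
\]
and call the numbers $2^i\delta$, $i\in\Z$, \emph{dyadic}. The body $B$ has diameter at most $\delta_1$ and lies in a right-angled box with side lengths $\delta_i$. By John's theorem, $|B|\asymp\delta_1\cdots\delta_n$ and $B$ contains a ball of diameter $\delta/n$. Let $S$ be the surface measure on $\partial B$ and $\nn$ the outer unit normal.

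\begin{lem}\label{convex}
For every ball $Q$ of radius $\rho\ge\delta$ and every $\eta\in\R^n$,
\begin{gather}
|B\cap Q|+\delta S(\partial B\cap Q)\ll\Pi(\rho),\label{G1}\\
\int_{\partial B}\frac{|\nn\cdot(x-\eta)|}{|x-\eta|^n}\,dS\ll1.\label{G2}
\end{gather}
In particular $\delta S(\partial B)\ll|B|$.
\end{lem}

\begin{proof}
The convex set $B\cap Q$ lies in a right-angled box with side lengths $\min(2\rho,\delta_i)$. Volume and surface area are monotone on convex sets, which gives \eqref{G1}. The integrand in \eqref{G2} is the Jacobian of the radial projection from $\eta$ to the unit sphere, and almost every ray from $\eta$ meets $\partial B$ at most twice.
\end{proof}

\begin{lem}\label{count}
Consider the cusps with $D\le d_\eta<2D$. The number of them within distance $D$ of $B$ is $O(|B|/\Pi(D))$. If $D\le\delta$, the number within distance $D$ of $\partial B$ is $O(|B|\delta^{-1}D^{1-n})$.
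\end{lem}

\begin{proof}
By \eqref{height} these cusps are $D$-separated, so the first number is $\ll\prod(1+\delta_i/D)\ll|B|/\Pi(D)$. For the second, put the origin at the centre of a ball of diameter $\delta/n$ in $B$. The $2D$-neighbourhood of $\partial B$ lies between the dilates of $B$ by $\max(0,1-4nD/\delta)$ and $1+4nD/\delta$. Its volume is therefore $O(|B|D/\delta)$.
\end{proof}

\begin{lem}\label{dominant}
Let $\xi$ be dominant for $B$. If $\eta\ne\xi$ and $\HB_\eta$ meets $B\times(0,\delta]$, then $\eta\ne\infty$ and $d_\eta<12\delta_1$.
\end{lem}

\begin{proof}
Let $P=(x_0,2\delta_1)$, with $x_0\in B$, satisfy $\Y(P)=h_\xi(P)$. Since the horoballs are disjoint, $P\notin\HB_\eta$. This excludes $\eta=\infty$. By \eqref{height} some $x\in B$ has $|x-\eta|^2\le d_\eta\delta_1$. If $d_\eta\ge12\delta_1$, then
\[
|x_0-\eta|^2+4\delta_1^2\le\big(\sqrt{d_\eta\delta_1}+\delta_1\big)^2+4\delta_1^2\le2d_\eta\delta_1 .
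\]
This says that $P\in\HB_\eta$, a contradiction.
\end{proof}

\begin{lem}\label{Csum}
With $\rho$ running over dyadic numbers,
\[
\sum_{\delta\le\rho\le\delta_1}\Pi(\rho)\min(1,y/\rho^2)^\beta\ll\sum_{\rho\ge\max(\delta,\sqrt y)}\Pi(\rho)(y/\rho^2)^\beta\asymp|B|\,\CC .
\]
\end{lem}

\begin{proof}
We have $\Pi(\rho/2)\le\Pi(\rho)/2$ for $\rho\le\delta_1$. So if there are terms on the left with $\rho<\sqrt y$, they add up to $O(\Pi(\sqrt y))$, which is the size of the first term in the middle.

Put $\rho_i=\max(\delta_i,\sqrt y)=\sqrt y/q_i$ and $\rho_0=\infty$. For $0\le j<n$, the function $\Pi(\rho)(y/\rho^2)^\beta$ is a constant multiple of $\rho^{j-2\beta}$ on $[\rho_{j+1},\rho_j]$. Its value at $\rho_{j+1}$ is $\delta_1\cdots\delta_n\,q_1\cdots q_j\,q_{j+1}^{2\beta-j}$. It remains to sum geometric series. The largest term is near $\rho_n$ if $2\beta=n$, and near $\rho_{k+1}$ if $2\beta\notin\Z$. If $2\beta=k<n$, the maximum is attained on all of $[\rho_{k+1},\rho_k]$.
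\end{proof}

\section{Spectral theory and the wave equation}

We use the spectral decomposition of $L^2(M)$ as summarized in \cite[\S4.1]{sod}. For $f\in\FF$ write
\[
f-\mf=\sum_{m\ge1}c_m\phi_m+\sum_\ell\int_0^\infty g_\ell(t)E_\ell\big(\cdot,\tfrac n2+it\big)\,dt,
\]
where $\phi_m$ has eigenvalue $n^2/4-\nu_m^2>0$ and $g_\ell(t)=\frac1{2\pi}\int_Mf\,\overline{E_\ell(\cdot,\frac n2+it)}$. The eigenvalues have no finite accumulation point, and those that are at least $n^2/4$ belong to cusp forms. Define
\begin{equation}\label{wdef}
w(\cdot,T)=\sum_{m\ge1}c_m\frac{\sinh\nu_mT}{\nu_m}\phi_m+\sum_\ell\int_0^\infty g_\ell(t)\frac{\sin tT}tE_\ell\big(\cdot,\tfrac n2+it\big)\,dt .
\end{equation}
This function is smooth, odd in $T$, and solves
\begin{equation}\label{wave}
\partial_T^2u=(\Delta+n^2/4)u
\end{equation}
with $\partial_Tw(\cdot,0)=f-\mf$. Its constant terms $w_\eta$ solve \eqref{wave} too. In the coordinates $(x,r)$ on $\HH$, equation \eqref{wave} reads
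\begin{equation}\label{wave2}
\big(\partial_T^2-(r\partial_r)^2\big)(r^{-n/2}u)=r^2\Delta_x(r^{-n/2}u),
\end{equation}
where $\Delta_x$ is the Euclidean Laplacian. With $\nabla$ the hyperbolic covariant derivative, we write
\[
|u|_1=|u|+|\partial_Tu|+|\nabla u|,\qquad\kappa(t)=t^\alpha\log^\theta(e/t).
\]

\begin{prop}\label{waveprop}
Let $f\in\FF$ and $T\ge0$, and let $\eta$ be a cusp.
\begin{enumerate}
\item[(i)] We have $|w|_1\ll e^{nT/2}\kappa(e^{-T})$ on $\{\Y\le1\}$. The same bound holds for $|w-w_\eta|_1$ on $\HB_\eta$.
\item[(ii)] There is a smooth function $\Psi_\eta$ on $\R_{>0}$, constant on $[1,\infty)$, such that
\begin{gather*}
w_\eta=e^{nT/2}\Psi_\eta(e^{-T}h_\eta)-e^{-nT/2}\Psi_\eta(e^Th_\eta),\\
|\Psi_\eta(z)|+|z\Psi_\eta'(z)|\ll\min(1,z)^\beta .
\end{gather*}
\item[(iii)] Suppose $\beta<\frac n2$. Let $a_\eta(f)h_\eta^\beta$ be the constant term of the projection of $f$ to the eigenspace with eigenvalue $\beta(n-\beta)$. Then $f_\eta-\mf=(a_\eta(f)+o(1))h_\eta^\beta$ as $h_\eta\to0$.
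\end{enumerate}
\end{prop}

\begin{proof}
Split \eqref{wdef} as $w=w^0+w^1+w^2$. Here $w^0$ consists of the finitely many terms with eigenvalue at most $n^2/4$, and $w^1$ of the integrals over $0\le t\le1$. We claim that
\begin{equation}\label{poly}
|\nabla^k\partial_T^jw^i|\ll\Y^n\qquad(i=1,2;\ j=0,1;\ k\le n+1).
\end{equation}
By elliptic regularity and Sobolev embedding, any smooth function $u$ on the hyperbolic unit ball $Q$ about $P$ satisfies
\begin{equation}\label{ell}
\max_{k\le n+1}|\nabla^ku(P)|\ll\sum_{m=0}^{n+1}\|\Delta^mu\|_{L^2(Q)} .
\end{equation}
The ball $Q$ covers each point of $M$ at most $O(\Y(P)^n)$ times. The spectral multipliers defining $w^2$ and $\partial_Tw^2$ are bounded uniformly in $T$. This gives \eqref{poly} for $i=2$.

The Eisenstein series are holomorphic in a complex neighbourhood of $\frac n2+i[0,1]$, and by their Fourier expansions they are uniformly $O(\Y^n)$ there. By \eqref{ell} and Cauchy's estimate, $b(t)=g_\ell(t)\nabla^kE_\ell(P,\frac n2+it)$ has norm $O(\Y(P)^n)$ in $C^1[0,1]$. Writing $b(t)=b(0)+O(t\|b\|_{C^1})$, we get $\int_0^1b(t)t^{-1}\sin(tT)\,dt\ll\|b\|_{C^1}$. The same bound for the $T$-derivative is trivial. This proves \eqref{poly}.

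Applying \eqref{ell} also to the eigenfunctions in $w^0$, we find
\[
|\nabla^k\partial_T^jw|\ll\Y^ne^{nT/2}\kappa(e^{-T})\qquad(j=0,1;\ k\le n+1).
\]
The first part of (i) follows. For the second, use upper half space coordinates $(x,h)$ with $h=h_\eta$. The functions $w$, $\partial_Tw$, $h\partial_hw$ and $h\partial_{x_i}w$ are periodic in $x$, with respect to one of finitely many lattices. Each $x$-derivative gains a factor $h^{-1}$, and $\Y=h$ on $\HB_\eta$. So there all their $x$-derivatives of order $n$ are $O(e^{nT/2}\kappa(e^{-T}))$. A periodic function differs from its mean by at most a constant times the supremum of its derivatives of order $n$. This proves (i).

Regard $f_\eta$ as a function of $h$, and put
\[
\Psi_\eta(z)=\tfrac12z^{n/2}\int_z^\infty\big(f_\eta(h)-\mf\big)h^{-n/2-1}\,dh .
\]
Then $\Psi_\eta=-\mf/n$ on $[1,\infty)$, and $f_\eta-\mf=n\Psi_\eta(h)-2h\Psi_\eta'(h)$. By \eqref{wave2}, $h^{-n/2}w_\eta$ solves the one-dimensional wave equation in $(\log h,T)$. The formula in (ii) is d'Alembert's formula for it. At $h=1$ it gives, by \eqref{poly},
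\[
e^{nT/2}\Psi_\eta(e^{-T})=\sum_{\phi_m\text{ non-cuspidal}}c_m\frac{\sinh\nu_mT}{\nu_m}(\phi_m)_\eta\big|_{h=1}+O(1),
\]
and this relation may be differentiated once in $T$. In the sum $0<\nu_m\le\frac n2-\beta$, so the bound in (ii) follows. If $\beta<\frac n2$, we also get, as $z\to0$,
\[
\Psi_\eta(z)=\frac{a_\eta(f)+o(1)}{n-2\beta}\,z^\beta,\qquad z\Psi_\eta'(z)=\frac{\beta a_\eta(f)+o(1)}{n-2\beta}\,z^\beta .
\]
This proves (iii).
\end{proof}

\begin{remark}\label{orth}
Eigenspaces orthogonal to $f$ play no role in this proof. They may be ignored in the definitions of $\alpha$, $\beta$ and $\theta$, here and in all upper bounds below.
\end{remark}

\section{The horosphere integral}

Throughout this section $f\in\FF$, $B$ is a convex body, and $0<y\le\delta=\delta_n$.

\subsection{Integration along a characteristic}

For a smooth solution $u$ of \eqref{wave} on $\HH\times\R$ and $r\ge y$, put
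\begin{align*}
U(x,r)&=(y/r)^{n/2}\,u\big(x,r,\log(r/y)\big),\\
U^*(x,r)&=(y/r)^{n/2}\big(\partial_Tu-r\partial_ru+\tfrac n2u\big)\big(x,r,\log(r/y)\big).
\end{align*}
Thus $U^*$ is the restriction of $y^{n/2}(\partial_T-r\partial_r)(r^{-n/2}u)$ to $T=\log(r/y)$. Factoring the left hand side of \eqref{wave2} gives $\partial_rU^*=r\Delta_xU$. By the divergence theorem, for $y\le r_0\le r_1$,
\begin{equation}\label{identity}
\int_BU^*(x,r_0)\,dx=\int_BU^*(x,r_1)\,dx-\int_{\partial B}\int_{r_0}^{r_1}r\,\nn\cdot\nabla_xU\,dr\,dS,
\end{equation}
where $\nabla_x$ is the Euclidean gradient. We shall take $u=w$ or $u=w-w_\xi$. Then $U^*(x,y)$ equals $f(x,y)-\mf$ or $f(x,y)-f_\xi(x,y)$, respectively.

For a cusp $\eta$, let $z_\eta(x,r)=(y/r)h_\eta(x,r)$ and let $1_\eta$ be the indicator function of $\HB_\eta$. Define
\[
J_\eta=\int_B\big(1_\eta\min(1,z_\eta)^\beta\big)(x,\delta)\,dx+\int_{\partial B}\int_y^\delta1_\eta\,\big|r\,\nn\cdot\nabla_x\Psi_\eta(z_\eta)\big|\,dr\,dS .
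\]

\begin{lem}\label{reduction}
Let $u=w$ or $u=w-w_\xi$, and let $y\le r_0\le\delta$. Then
\[
\int_BU^*(x,r_0)\,dx\ll|B|\kappa(y/\delta)+\frac{|B|}\delta\int_{r_0}^\delta\kappa(y/r)\,dr+\sum_\eta J_\eta .
\]
The sum is over the cusps whose horoballs meet $B\times[r_0,\delta]$, with $\xi$ omitted if $u=w-w_\xi$.
\end{lem}

\begin{proof}
Let $T=\log(r/y)$. Proposition \ref{waveprop}(ii) gives, at every point $(x,r)$,
\[
e^{-nT/2}|w_\eta|_1\ll\min(1,z_\eta)^\beta+(y/r)^n .
\]
Outside $\HB_\eta$ this is $O(\kappa(y/r))$. Inside $\HB_\eta$ the term $\Psi_\eta(e^Th_\eta)$ is constant. Now use Proposition \ref{waveprop}(i). On $B\times[r_0,\delta]$, outside the horoballs in our sum, both $U^*$ and $r\nabla_xU$ are $O(\kappa(y/r))$. Inside such a horoball $\HB_\eta$,
\[
U^*\ll\min(1,z_\eta)^\beta+\kappa(y/r),\qquad r\nabla_xU=r\nabla_x\Psi_\eta(z_\eta)+O(\kappa(y/r)).
\]
Insert this in \eqref{identity} with $r_1=\delta$, and recall that $S(\partial B)\ll|B|/\delta$.
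\end{proof}

\subsection{The contribution of the horoballs}

Since $z_\infty=y/y_0$ is constant, $J_\infty\ll|B|y^\beta$. For the other cusps we have the following bounds.

\begin{lem}\label{oneball}
Let $\eta\neq\infty$ and $d=d_\eta$.
\begin{enumerate}
\item[(i)] If $d<\delta$, then $J_\eta\ll d^n(y/d)^\beta$, and $J_\eta=0$ unless $d\ge y$ and $\eta$ is within distance $d/2$ of $\partial B$.
\item[(ii)] If $d\ge\delta$, then $J_\eta\ll\sum_\rho\Pi(\rho)\min(1,dy/\rho^2)^\beta$, summed over the dyadic $\rho$ with $\delta\le\rho\le\min(2\sqrt{d\delta},\delta_1)$. Also $J_\eta=0$ unless $\eta$ is within distance $d/2$ of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The vanishing statements hold because $\HB_\eta$ is a ball of diameter $d$. Write $p=|x-\eta|$ and $m(p)=\min(1,dy/p^2)^\beta$. By \eqref{height} we have $z_\eta=dy/(p^2+r^2)$, and hence
\[
r\nabla_xz_\eta=(x-\eta)\,\partial_rz_\eta .
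\]
Also $\Psi_\eta'(z)\ll z^{\beta-1}$ for $z\le1$, and $\Psi_\eta'(z)=0$ for $z\ge1$. So the inner integral in the boundary term of $J_\eta$ is at most
\begin{equation}\label{inner}
|\nn\cdot(x-\eta)|\int_{dy/(p^2+\delta^2)}^{dy/p^2}|\Psi_\eta'(z)|\,dz\ll|\nn\cdot(x-\eta)|\min(1,\delta^2/p^2)\,m(p).
\end{equation}
Since $2\beta\le n$, the function $p^nm(p)$ is non-decreasing. By \eqref{G2}, for any $R>0$ the part of $\partial B$ with $p\le R$ therefore contributes $O(R^nm(R))$. If $d<\delta$, the volume term of $J_\eta$ vanishes and we may take $R=d$. This proves (i).

Let $d\ge\delta$. Only points with $p\le\sqrt{d\delta}$ contribute. The region $p\le\delta$ contributes $O(\Pi(\delta)m(\delta))$ to both terms. For $p\ge\delta$ the bound \eqref{inner} is at most $\delta m(p)$. By \eqref{G1}, each shell $\rho/2<p\le\rho$ with dyadic $\rho>\delta$ thus contributes $O(\Pi(\rho)m(\rho))$. Finally let $\rho^*$ be the largest dyadic number not exceeding $\delta_1$. The whole region $p>\rho^*$ contributes $O(|B|m(\rho^*))=O(\Pi(\rho^*)m(\rho^*))$, so no larger shells are needed.
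\end{proof}

\begin{prop}\label{allballs}
We have $\sum_{d_\eta<12\delta_1}J_\eta\ll|B|\,\E(y/\delta)$.
\end{prop}

\begin{proof}
Group the cusps according to $D\le d_\eta<2D$ with $D$ dyadic, and apply Lemmas \ref{count} and \ref{oneball}. A group with $D=2^{-k}\delta$, $k\ge1$, contributes nothing unless $D\ge y/2$, and then
\begin{equation}\label{small}
\ll|B|\frac D\delta\Big(\frac yD\Big)^\beta\ll|B|\,2^{-k}\min(1,2^ky/\delta)^\beta .
\end{equation}
The groups with $\delta\le D<12\delta_1$ contribute
\begin{equation}\label{large}
\ll|B|\sum_D\ \sum_{\substack{\delta\le\rho\le\delta_1\\ \rho^2\le8D\delta}}\frac{\Pi(\rho)}{\Pi(D)}\min(1,Dy/\rho^2)^\beta .
\end{equation}
Here $\rho\ll D\ll\delta_1$, so $\Pi(\rho)/\Pi(D)\ll\rho/D$. Write $\rho=2^i\delta$ and $D=2^{2i+k}\delta$, with $i\ge0$ and $k\ge-3$. The general term is then $\ll2^{-i-k}\min(1,2^ky/\delta)^\beta$, and the sum over $i$ converges. As $\beta\ge\alpha$, the total is
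\[
\ll|B|\sum_{k\ge0}2^{-k}\min(1,2^ky/\delta)^\alpha\ll|B|\,\E(y/\delta).\qedhere
\]
\end{proof}

\subsection{Smooth cutoffs}

For a smooth cutoff there is no boundary term. We iterate instead, as Edwards does in \cite{edw2}.

\begin{prop}\label{smooth}
Let $\psi$ be smooth and supported in $B$, with $\Delta_x^m\psi\ll\delta^{-2m}$ for $0\le m\le n$. Then
\[
\int\psi(x)\big(f(x,y)-\mf\big)\,dx\ll\mathcal M:=|B|\kappa(y/\delta)+(y/\delta)^\beta\int_B\Y(x,\delta)^\beta\,dx .
\]
\end{prop}

\begin{proof}
Let $T_0=\log(\delta/y)$. On the triangle $\tau\ge0$, $|T|\le T_0-\tau$, define
\[
v_m(\tau,T)=e^{n(\tau-T_0)/2}\int(\delta^2\Delta_x)^m\psi(x)\,w(x,\delta e^{-\tau},T)\,dx .
\]
We must bound $\partial_Tv_0(T_0,0)$. Let $R_m(\tau)$ be the supremum over $T$ of $|v_m|+|\partial_\tau v_m|+|\partial_Tv_m|$. By Proposition \ref{waveprop}, and since $\alpha,\beta\le\frac n2$,
\[
|w|_1\ll e^{nT_0/2}\big(\kappa(y/\delta)+(y/\delta)^\beta\Y^\beta\big)\qquad(|T|\le T_0).
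\]
Also $\Y(x,\delta e^{-\tau})\le e^\tau\Y(x,\delta)$. Hence $R_m(\tau)\ll e^{n\tau}\mathcal M$ for $m\le n$.

By \eqref{wave2} we have $(\partial_T^2-\partial_\tau^2)v_m=e^{-2\tau}v_{m+1}$. The two characteristics from a point of the triangle back to $\tau=0$ stay in the triangle. Integrating along them gives, for $m<n$,
\begin{equation}\label{transport}
|\partial_Tv_m|+|\partial_\tau v_m|\ll\mathcal M+\int_0^\tau e^{-2s}R_{m+1}(s)\,ds .
\end{equation}
If $m\ge1$ and $R_{m+1}\ll e^{(m+1)\tau}\mathcal M$, then \eqref{transport} and one more integration in $\tau$ give $R_m\ll e^{m\tau}\mathcal M$. Descending from $R_n$, we reach $R_1\ll e^\tau\mathcal M$. Now apply \eqref{transport} with $m=0$.
\end{proof}

\section{Limit measures}

In this section we prove the sufficiency part of Theorem \ref{thmA}. We first state the results on unipotent flows that we need.

Let $\mathcal U$ be a one-parameter group of translations. Let $\mathcal L$ be the family of closed connected subgroups $L\subset G$ such that $L\cap\Gamma$ is a lattice in $L$, and the group generated by the unipotent one-parameter subgroups of $L$ acts ergodically on $(L\cap\Gamma)\backslash L$. For $L\in\mathcal L$ put $X(L)=\{g\in G\mid g\,\mathcal Ug^{-1}\subset L\}$. Let $X^*(L)$ be $X(L)$ minus all $X(L')$ with $L'\in\mathcal L$ and $L'\subsetneq L$. Let $p_L$ be a non-zero vector in $\bigwedge^{\dim L}\mathfrak l\subset\bigwedge^{\dim L}\mathfrak g$.

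\begin{enumerate}
\item[(R)] (Ratner \cite{rat}; see \cite[Thm.\ 2.2]{ms}.) Let $\mu$ be a $\mathcal U$-invariant probability measure on $\Gamma\backslash G$ other than the Haar measure. Then there are $L\in\mathcal L\setminus\{G\}$ and a compact set $C\subset\Gamma\backslash\Gamma X^*(L)$ with $\mu(C)>0$.
\item[(L)] (\cite[Thm.\ 4.1]{shah}, applied to the polynomial maps $x\mapsto N_xA_y$.) For such $L$ and $C$ and any $\ve>0$, there are a neighbourhood $\mathcal O$ of $C$ and a number $R$ with the following property. If $B$ is compact and convex, $y>0$, and $\Gamma N_xA_y\in\mathcal O$ for a proportion at least $\ve$ of the points $x\in B$, then some $\gamma\in\Gamma$ satisfies $\|\Ad((N_xA_y)^{-1}\gamma)p_L\|\le R$ for all $x\in B$.
\end{enumerate}

\begin{lem}\label{groups}
Let $L\in\mathcal L\setminus\{G\}$ with $X(L)\neq\emptyset$. Then either $g\infty$ is a cusp for all $g\in X(L)$, or there is a cofinite plane $\Sigma$ such that $\|\Ad(g^{-1})p_L\|$ tends to infinity with the distance from $go$ to $\Sigma$.
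\end{lem}

\begin{proof}
The group $L$ is unimodular and non-compact. Suppose it fixes a boundary point $\zeta$. Then $\zeta=g\infty$ for all $g\in X(L)$. Moving $\zeta$ to infinity, we view $L$ as a group of Euclidean similarities which contains a line of translations. An element with dilation factor $\lambda$ acts on $\mathfrak l$ with eigenvalues of modulus $1$ or $\lambda$, and $\lambda$ occurs. By unimodularity $\lambda=1$. So $L\cap\Gamma$ is an infinite discrete group of Euclidean motions. It contains a parabolic element, and $\zeta$ is a cusp.

Otherwise, by \cite[\S4.4]{cg}, $L$ preserves a plane $\Sigma$, and is the product of $\SO_0(\dim\Sigma,1)$ and a compact group fixing $\Sigma$ pointwise. This plane is cofinite. For the growth statement we may change the base point and the norm. So assume $o\in\Sigma$, and use the norm given by the Cartan involution at $o$.

Write $g=l\exp(sZ)k$, where $l\in L$, $ko=o$, $s$ is the distance from $go$ to $\Sigma$, and $Z\in\mathfrak g$ corresponds to a unit normal to $\Sigma$ at $o$. As $L$ fixes $p_L$, we have $\|\Ad(g^{-1})p_L\|=\|e^{-sZ}p_L\|$. This is an even function of $s$, because the involution preserves $\mathfrak l$ and reverses $Z$. Since $Z$ acts symmetrically, it follows that
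\[
\|e^{-sZ}p_L\|^2=\langle\cosh(2sZ)p_L,p_L\rangle\ge2s^2\|Zp_L\|^2 .
\]
If $Zp_L$ were zero, $\exp(\R Z)$ would normalize $L$ and so preserve $\Sigma$, which it does not. By compactness, $\|Zp_L\|$ is bounded away from zero.
\end{proof}

\begin{prop}\label{suff}
Assume (a) and (b) of Theorem \ref{thmA}. Let $\mu_j$ be the image of the normalized Lebesgue measure of $B_j$ under $x\mapsto\Gamma N_xA_{y_j}$. Then $\mu_j$ converges weakly to the Haar probability measure on $\Gamma\backslash G$.
\end{prop}

\begin{proof}
Let $\ell_j=\diam B_j$, and let $e_j$ be the direction of a longest chord. Passing to a subsequence, we may assume that $e_j\to e$ and that $\mu_j\to\mu$ vaguely. Let $B_j'$ be the projection of $B_j$ along $e_j$, with its measure in one dimension less. The length of the chord above a point of $B_j'$ is a concave function with maximum $\ell_j$, so
\begin{equation}\label{shadow}
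|B_j'|\le n|B_j|/\ell_j .
\end{equation}

\emph{The cusps.} Let $r<y_0$ and $H\ge1$, and consider a horizontal line at height $r$. By \eqref{height}, the horoballs cut it in disjoint intervals of length at most $2\sqrt{y_0r}$. In each of them the points with $h_\eta>H$ form a proportion at most $H^{-1/2}$. So a chord of length $\ell$ meets $\{\Y>H\}$ in measure at most $H^{-1/2}(\ell+4\sqrt{y_0r})$. Take $r=ty_j$ with $t>0$ fixed, and integrate over $B_j'$. By \eqref{shadow} and (a),
\[
\limsup_{j\to\infty}\mu_j\{\Gamma g\mid\Y(gA_to)>H\}\le H^{-1/2}.
\]
With $t=1$, this shows that $\mu$ is a probability measure. The sets in question are open, so the same bound holds for $\mu$. If $g\infty$ is a cusp, then $\Y(gA_to)\to\infty$ as $t\to\infty$. Fatou's lemma now gives
\begin{equation}\label{nocusp}
\mu\{\Gamma g\mid g\infty\text{ is a cusp}\}=0 .
\end{equation}

\emph{Invariance.} We have $N_xA_yN_v=N_{x+yv}A_y$. For fixed $s$, the symmetric difference of $B_j$ and $B_j+sy_je_j$ has measure at most $2|s|y_j|B_j'|=o(|B_j|)$. Hence $\mu$ is invariant under $\mathcal U=\{N_{se}\mid s\in\R\}$.

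\emph{Planes.} Suppose that $\mu$ is not the Haar measure, and take $L$ and $C$ from (R). By \eqref{nocusp}, the second case of Lemma \ref{groups} holds. Apply (L) with $\ve=\mu(C)/2$. We obtain a cofinite plane $\Sigma$ and a number $R'$ such that, for all large $j$, the set $B_j\times\{y_j\}$ lies within distance $R'$ of a translate $\gamma_j\Sigma$.

If $\gamma_j\Sigma$ is vertical with direction $V$, then $\diam(B_j/V)\le2y_j\sinh R'$. By Lemma \ref{planes}(i) and (b), this happens for only finitely many $j$.

Otherwise $\gamma_j\Sigma$ lies in a hemisphere $|x-c|^2+y^2=\rho^2$, with $\rho$ bounded independently of $j$. The hyperbolic sine of the distance from $(x,y)$ to this hemisphere is $\big||x-c|^2+y^2-\rho^2\big|/(2\rho y)$. So $|x-c|^2$ varies by at most $4\rho y_j\sinh R'$ on $B_j$. But its mean over the two ends of a longest chord exceeds its value at the midpoint by $\ell_j^2/4$. Thus $\ell_j^2=O(y_j)$, contrary to (a).
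\end{proof}

\section{The main theorems}

\subsection{The range of equidistribution}

\begin{proof}[Proof of Theorem \ref{thmA}]
Conditions (a) and (b) are unchanged when the $B_j$ are translated, so Proposition \ref{suff} shows that they are sufficient.

Conversely, assume \eqref{unif}. Then for each $H\ge1$ and all large $j$, the points with $\Y(x,y_j)\ge H$ form a proportion $O(H^{-n})$ of every translate of $B_j$. We show that this is false for large $H$ if (a) or (b) fails.

Suppose that $\diam B_j\le C\sqrt{y_j}$ along a subsequence. Translate $B_j$ so that it contains a fixed cusp $\eta\ne\infty$. For $0<\ve<1$, the set $\eta+\ve(B_j-\eta)$ fills a proportion at least $\ve^n$ of $B_j$. On it $h_\eta(x,y_j)\ge d_\eta/(\ve^2C^2+y_j)$. So for large $j$ the proportion with $\Y\ge H$ is $\gg_C H^{-n/2}$, a contradiction.

Suppose that $\diam(B_j/V)\le Cy_j$ along a subsequence, where $\Sigma=(x_0+V)\times\R_{>0}$ is cofinite. Translate $B_j$ so that it meets $x_0+V$. For $x\in B_j$, let $x'$ be its projection to $x_0+V$. For all $v\in V$, the points $(x+v,y_j)$ and $(x'+v,y_j)$ are at distance at most $C$. Large closed horospheres become equidistributed in $\Gamma_\Sigma\backslash\Sigma$, for example by \cite[Thm.\ 1.1]{sod}. So by Lemma \ref{planes}(ii), for large $j$ we have $\Y(x'+v,y_j)>e^CH$ for a proportion $\gg_{C,\Sigma}H^{-\dim V}$ of the $v\in V/(\Lambda\cap V)$. This proportion does not depend on $x$. By Fubini's theorem there is a $v$ such that $\Y\ge H$ on at least the same proportion of $v+B_j$. Since $\dim V<n$, this is again a contradiction.
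\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
For a box, $\diam B\asymp\delta_{\max}$ and $\diam(B/V)\asymp_V\max\{\delta_i\mid\omega_i\notin V\}$. Now apply Theorem \ref{thmA} and Lemma \ref{arith}. For $n=1$ there are no exceptional subspaces, and the first condition implies the second.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{reduction} with $u=w-w_\xi$ and $r_0=y$. The first two terms are $O(|B|\E(y/\delta))$. So is the third, by Lemma \ref{dominant} and Proposition \ref{allballs}. This proves \eqref{asymp}.

With $u=w$, the only new term is $J_\xi$. If $\xi=\infty$, it is $\ll|B|y^\beta\ll|B|\E(y/\delta)$, because $\delta\ll1$. If $d_\xi<\delta$, it is covered by Proposition \ref{allballs}. Otherwise $\delta\le d_\xi\le y_0$, and $J_\xi\ll|B|\,\CC$ by Lemmas \ref{oneball}(ii) and \ref{Csum}. This proves \eqref{rate}.
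\end{proof}

\begin{remark}\label{nonclosed}
The proof of \eqref{asymp} does not use that $\infty$ is a cusp, and its constants do not change when $\Gamma$ is conjugated. Thus \eqref{asymp} holds uniformly for convex bodies in all horospheres of $M$, closed or not.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmC}]
Define $\psi$ by $\psi(x_0+\sum\delta_iu_i\omega_i)=\chi(u)$. It is supported in a box $B$ whose axes are comparable to the given $\delta_i$ and are at least $\sqrt y$. From now on $\delta_1\ge\ldots\ge\delta_n=\delta$ denote these axes. Proposition \ref{smooth} applies, and $z_\eta(x,\delta)\ll1$ for all $\eta$. Hence
\[
\mathcal M\ll|B|\kappa(y/\delta)+\sum_{d_\eta\ge\delta}J_\eta .
\]
The last sum is bounded by \eqref{large}, now with $\delta\le D\le y_0$. For fixed $\rho$ there are $O(\log(e/y))$ values of $D$, all in the interval $[\rho^2/(8\delta),y_0]$. The logarithm of $D^\beta/\Pi(D)$ is convex in $\log D$, so on this interval it is largest at an endpoint. Since $\Pi(y_0)\asymp|B|$, we get
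\[
\frac1{|B|}\sum_{d_\eta\ge\delta}J_\eta\ll\log(e/y)\sum_{\delta\le\rho\le\delta_1}\bigg(\frac{\Pi(\rho)}{\Pi(\rho^2/\delta)}\Big(\frac y\delta\Big)^\beta+\frac{\Pi(\rho)}{|B|}\Big(\frac y{\rho^2}\Big)^\beta\bigg).
\]
Here $\Pi(\rho)/\Pi(\rho^2/\delta)\le\max(\delta/\rho,\rho/\delta_1)$, which has a bounded sum over the dyadic $\rho$. The second terms add up to $O(\CC)$ by Lemma \ref{Csum}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thmD}]
An interval of length at most $\delta_i$ is the difference of two intervals with lengths in $[\delta_i,2\delta_i]$. So every box $B'$ with sides at most $\delta_1,\ldots,\delta_n$ satisfies
\begin{equation}\label{subbox}
\int_{B'}\big(f(x,y)-\mf\big)\,dx\ll\delta_1\cdots\delta_n\,\DD_f .
\end{equation}
Below, $c$ denotes a small positive constant.

(i) Let $\Sigma=(x_0+V_i)\times\R_{>0}$ be cofinite. Its image in $M$ is closed and has measure zero. So there is an $f\in\FF$ with $\mf\ne0$ whose support is at positive distance from this image. Let $B'$ have a face in $x_0+V_i$, with $i$th side $cy$ and remaining sides $\delta_j$. Then $f$ vanishes on $B'\times\{y\}$, and \eqref{subbox} gives $\DD_f\gg y/\delta_i$.

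(ii) Fix a cusp $\xi\ne\infty$. The box with a vertex at $\xi$ and sides $c\min(\delta_i,\sqrt y)$, placed at height $y$, lies in $\HB_\xi$, where all $f\in\FF$ vanish. So \eqref{subbox} gives
\begin{equation}\label{trivlower}
\DD\gg q_1\cdots q_n .
\end{equation}
This settles the case $\beta=\frac n2$.

If $\beta<\frac n2$, choose $\xi$ so that the functional $a_\xi$ of Proposition \ref{waveprop}(iii) is non-zero on $L^2(M)$. It is the inner product with an eigenfunction, which is real analytic. Hence $a_\xi(f)>0$ for some $f\in\FF$. For this $f$ there are $\ve,C>0$ with
\begin{equation}\label{pointlower}
f_\xi-\mf\ge\ve\min(1,h_\xi)^\beta-C\,1_{\{h_\xi\ge\ve\}} .
\end{equation}
Let $B$ be the box with a vertex at $\xi$ and sides $c\delta_i$. Then $\xi$ is dominant for $B$. We may assume that $y$ is less than the least axis of $B$, since otherwise $\E(y/\delta_{\min})\gg1\gg\CC$.

Put $p=|x-\xi|$. Then $|B\cap\{p\le\rho\}|\asymp\Pi(\rho)$ for all $\rho>0$, and, summing over dyadic $\rho$,
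\[
\min(1,h_\xi(x,y))^\beta\gg\sum_{\rho\ge\max(p,\sqrt y)}(y/\rho^2)^\beta .
\]
By Lemma \ref{Csum}, the first term on the right of \eqref{pointlower} has mean $\gg\CC$ over $B$. The second vanishes unless $p\ll\sqrt y$, so its mean is $O(q_1\cdots q_n)$. Now \eqref{asymp} and \eqref{subbox} give $\CC\ll\DD+q_1\cdots q_n+\E(y/\delta_{\min})$. Together with \eqref{trivlower}, this proves (ii).

(iii) By analyticity we can choose $f\in\FF$ with non-zero projection $\phi$ to the eigenspace with eigenvalue $\sigma_1(n-\sigma_1)$. Each Fourier coefficient of $\phi(\cdot,y)$ on $\R^n/\Lambda$ is a constant multiple of $y^\alpha$ or of $y^{n/2}K_{\sigma_1-n/2}(2\pi|\mu|y)$, where $\mu$ is the frequency. So one of them is asymptotic to a non-zero multiple of $y^\alpha$. It is given by integration against a fixed function $\psi\in C_c^\infty(\R^n)$.

By \cite[\S\S6.1--6.3]{sod}, the integral against $\psi$ is $O(y^{n-s-\ve})$ for an eigenfunction with eigenvalue $s(n-s)$, $\frac n2<s<n$. It is $O(y^{n/2-\ve})$ for the part of $f$ with spectrum in $[n^2/4,\infty)$. Hence $|\int\psi(x)(f(x,y)-\mf)\,dx|\gg y^\alpha$. On the other hand, integrating $\partial_{u_1}\cdots\partial_{u_n}\psi$ in the coordinates of $\Omega$ writes $\psi$ as a superposition of indicator functions of boxes of bounded size. By \eqref{subbox} the same integral is $O(\DD_f)$, as the $\delta_i$ are fixed.

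(iv) By Remark \ref{orth} we may assume $1<\alpha\le\beta$. Let $y\to0$, and let $B$ run through any sequence of boxes admitted in $\DD_f$. Fix $K>1$. By \eqref{identity} with $u=w$, $r_0=y$ and $r_1=Ky$,
\begin{multline}\label{split}
\int_B\big(f(x,y)-\mf\big)\,dx=\int_BU^*(x,Ky)\,dx\\
-y\int_0^{\log K}e^{(1-n/2)T}\int_{\partial B}F_{\nn,T}(N_xA_{ye^T})\,dS\,dT,
\end{multline}
where $F_{\nn,T}(g)=\frac d{ds}w(gN_{s\nn}o,T)\big|_{s=0}$. This is a continuous function on $\Gamma\backslash G$. It is bounded uniformly for $T\le\log K$ by Proposition \ref{waveprop}, and it has mean zero by the invariance of the Haar measure.

No exceptional subspace contains one of the hyperplanes $V_i$. So the faces of $B$ satisfy (a) and (b). By Proposition \ref{suff} and dominated convergence, the last term of \eqref{split} is $o(y)$.

For the other term we use Lemma \ref{reduction} with $r_0=Ky$. There are $O(1)$ relevant cusps with $d_\eta\ge\delta$ or $\eta=\infty$, and each contributes $O(y^\beta)$. The remaining ones have $d_\eta\ge Ky$, and by \eqref{small} they contribute $O(yK^{1-\beta})$. Therefore
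\[
\limsup_{y\to0}\frac{\DD_f}y\ll K^{1-\beta}+\int_K^\infty\kappa(1/t)\,dt .
\]
The right hand side tends to zero as $K\to\infty$.
\end{proof}

\end{document}
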